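\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}
\usepackage{enumitem}
\setlist{noitemsep,topsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\begin{proof}[\sc Proof]}{\end{proof}}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}_{\mu,\nu}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wI}{\widetilde{I}}
\newcommand{\wK}{\widetilde{K}}
\numberwithin{equation}{section}

\title{The $L^2$-spectrum of a certain fourth order differential operator: an elementary proof}
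\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hilgert, Kobayashi, Mano and M\"ollers on the spectrum of their fourth order operator $\D$ on $L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$. One second order identity for the generating function yields the differential equation, the orthogonality and the norms of the eigenfunctions. Completeness follows from the injectivity of the cosine transform. No representation theory is used, and the result holds for all real parameters with $\mu-|\nu|>-2$.

We also show that these eigenfunctions account for all square integrable solutions of the differential equation exactly when $\mu-|\nu|\geq2$. For $\mu=|\nu|$ the original wording of the theorem needs a boundary condition, which we supply.
\end{abstract}

\tableofcontents

\section{Introduction}

The $L^2$-theory of the Hermite and Laguerre functions rests on two simple devices: a pair of raising and lowering operators, and the uniqueness theorem for the Fourier transform. In this article we show that the same two devices suffice for the fourth order differential operator
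\begin{equation}\label{eq:D}
 \D := \frac{1}{x^2}\left((\theta+\nu)(\theta+\mu+\nu)-x^2\right)\left(\theta(\theta+\mu)-x^2\right)-\frac{(\mu-\nu)(\mu+\nu+2)}{2}
\end{equation}
of Hilgert, Kobayashi, Mano and M\"ollers \cite{HKMMa}, in which $\theta=x\frac{\td}{\td x}$.

Write $\wI_\alpha(z)=(\frac z2)^{-\alpha}I_\alpha(z)$ and $\wK_\alpha(z)=(\frac z2)^{-\alpha}K_\alpha(z)$. The functions $\Lambda_j^{\mu,\nu}$, called $\Lambda_{2,j}^{\mu,\nu}$ in \cite{HKMMa}, are defined by
\begin{equation}\label{eq:G}
 G^{\mu,\nu}(t,x):=(1-t)^{-\frac{\mu+\nu+2}{2}}\,\wI_{\frac\mu2}\left(\frac{tx}{1-t}\right)\wK_{\frac\nu2}\left(\frac{x}{1-t}\right)=\sum_{j=0}^\infty t^j\Lambda_j^{\mu,\nu}(x).
\end{equation}
They are eigenfunctions of $\D$ with eigenvalues
\begin{align*}
 \lambda_j^{\mu,\nu}&:=(2j+\mu+1)^2-\frac{(\mu+1)^2}{2}-\frac{(\nu+1)^2}{2}\\
 &\phantom{:}=4j(j+\mu+1)+\frac{(\mu-\nu)(\mu+\nu+2)}{2}.
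\end{align*}
The main theorem of \cite{HKMMa} says that they give the whole $L^2$-spectrum, provided that
\begin{equation}\tag{IC}\label{IC}
 \mu,\nu\in\mathbb{Z},\qquad \mu\geq\nu\geq-1,\qquad \mu+\nu\in2\mathbb{N}_0.
\end{equation}
This condition is imposed because the proof passes through the minimal representation of $O(\mu+3,\nu+3)$. One is led to the following

\begin{question}
Can the spectrum of $\D$ be determined by calculus in one variable?
\end{question}

It can, and \eqref{IC} may then be replaced by the condition for $\wK_{\frac\nu2}$ to be square integrable, namely
\begin{equation}\tag{SI}\label{SI}
 \mu,\nu\in\mathbb{R},\qquad \mu-|\nu|>-2.
\end{equation}
We prove the following two theorems in Sections \ref{sec:Op}--\ref{sec:Spec}.

\begin{thmA}[$L^2$-spectrum]
Assume \eqref{SI}.
\begin{enumerate}
 \item[\textup{(1)}] The operator $\D$ on $C_c^\infty(\mathbb{R}_+)$ has a self-adjoint extension in $L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$ whose spectrum consists of the simple eigenvalues $\lambda_j^{\mu,\nu}$, $j\in\mathbb{N}_0$, with eigenfunctions $\Lambda_j^{\mu,\nu}$.
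 \item[\textup{(2)}] Let $\mu-|\nu|\geq2$ and $\lambda\in\mathbb{C}$. A non-zero function $u\in L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$ solves the differential equation $\D u=\lambda u$ if and only if $\lambda=\lambda_j^{\mu,\nu}$ and $u\in\mathbb{C}\Lambda_j^{\mu,\nu}$ for some $j\in\mathbb{N}_0$.
\end{enumerate}
\end{thmA}

\begin{thmB}[Orthogonal basis]
Assume \eqref{SI}. The functions $\Lambda_j^{\mu,\nu}$, $j\in\mathbb{N}_0$, form an orthogonal basis of $L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$, and
\begin{equation*}
 \|\Lambda_j^{\mu,\nu}\|^2=\frac{2^{\mu+\nu-1}\Gamma(j+\frac{\mu+\nu+2}{2})\Gamma(j+\frac{\mu-\nu+2}{2})}{j!\,(2j+\mu+1)\Gamma(j+\mu+1)}.
\end{equation*}
For $j=0$ the denominator is to be read as $\Gamma(\mu+2)$.
\end{thmB}

Theorem A\,(1) and Theorem B contain, for every pair satisfying \eqref{IC}, the spectral statements \cite[Proposition 2.1\,(4) and Theorem B]{HKMMa}. The formulation in \cite[Theorem A]{HKMMa} refers to all $L^2$-solutions of the differential equation, with no mention of a domain. In that form it is our Theorem A\,(2), except when $\mu=\nu$ or $(\mu,\nu)=(1,-1)$. For these pairs the literal statement is false (see Example \ref{ex:counter} for an explicit counterexample). It must either be read as Theorem A\,(1) or be given a boundary condition. We prove this in Section \ref{sec:Exc}, on which Theorems A and B do not depend.

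\begin{thmC}[Exceptional parameters]
Assume \eqref{SI} and $\mu-|\nu|<2$.
\begin{enumerate}
 \item[\textup{(1)}] For every $\lambda\in\mathbb{C}$ there is a non-zero $u\in L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$ with $\D u=\lambda u$.
 \item[\textup{(2)}] If $\mu\geq|\nu|$, then the conclusion of Theorem A\,\textup{(2)} holds among those $u$ for which $\frac1x(\theta(\theta+\nu)-x^2)u$ also lies in $L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$.
\end{enumerate}
\end{thmC}

Let us compare with earlier work. The proof in \cite{HKMMa} identifies $\D$ with the radial part of a Casimir operator, and it relies on the unitarity and the $K$-type decomposition of the $L^2$-model of the minimal representation. The eigenvalue equation comes from a fourth order partial differential equation for $G^{\mu,\nu}$, and the norms from a separate three-term recurrence. M\"ollers \cite{Mol} extended this method to the parameters attached to simple Jordan algebras. Kobayashi and M\"ollers \cite{KM} computed the norms in a second way, again by representation theory; see also the survey \cite{Kob}. Apart from the Laguerre case $\nu=\pm1$, we know of no earlier proof of completeness that avoids representation theory. That integrality should be unnecessary was anticipated in \cite[Remark 2.2]{HKMMa}.

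The tools we use instead have their own history. The factorization of $\D$ appears in \cite{HKMMa,HKMMb,KM}. Differential recurrence relations shifting $\mu$ by $2$ were derived from the generating function by Barbier and Frahm \cite[Appendix B]{BF}, in their construction of a representation of an orthosymplectic supergroup. We therefore claim no novelty for Proposition \ref{prop:Shift}, which we reprove by a single computation. Its use for orthogonality and norms is the factorization method of Infeld and Hull \cite{IH}. Our density argument adapts the classical one for Hermite and Laguerre functions \cite[Section 6.5]{AAR}; compare also Akhiezer's treatment of the Hankel transform, discussed in \cite{Wil}. In \cite[Corollary 4.9]{HKMMa} the completeness of the functions $\theta^j\wK_{\frac\nu2}$ is deduced from the main theorem. The main point of this article is that it can be proved first, in a few lines, because their span is stable under multiplication by $x^2$.\\

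Notation: $\mathbb{N}_0=\{0,1,2,\ldots\}$, $\mathbb{R}_+=(0,\infty)$, $\nu_+=\max(\nu,0)$.

\section{The differential operator $\D$ and its factors}\label{sec:Op}

From now on we assume \eqref{SI}. This condition implies $\mu>-2$ and is preserved under $\mu\mapsto\mu+2$. We keep $\nu$ fixed and write $G^\mu$, $\Lambda_j^\mu$, $\lambda_j$ for $G^{\mu,\nu}$, $\Lambda_j^{\mu,\nu}$, $\lambda_j^{\mu,\nu}$. Let $L^2_\mu:=L^2(\mathbb{R}_+,x^{\mu+\nu+1}\td x)$, with inner product $(\cdot|\cdot)_\mu$ linear in the first argument. Define the differential operators
\begin{align*}
 \B&:=x^{-2}\theta(\theta+\nu)-1,\\
 \B_\mu^*&:=x^{-\mu}\B x^{\mu+2}=(\theta+\mu+2)(\theta+\mu+\nu+2)-x^2.
\end{align*}
Here and below we use the rule $\theta x^a=x^a(\theta+a)$.

\begin{proposition}[Factorization]\label{prop:Fact}
We have
\begin{equation*}
 \D=x^{-2}P(\theta)-R(\theta)+x^2=\B_\mu^*\B+\lambda_0,
\end{equation*}
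where
\begin{align*}
 P(s)&=s(s+\mu)(s+\nu)(s+\mu+\nu),\\
 R(s)&=2s^2+2(\mu+\nu+2)s+\tfrac12(\mu+\nu+2)(\mu+\nu+4).
\end{align*}
\end{proposition}

\begin{pf}
Multiplying out \eqref{eq:D} gives the first expression, since $s(s+\mu)+(s+\nu+2)(s+\mu+\nu+2)+\lambda_0=R(s)$. This expression is symmetric in $\mu$ and $\nu$. We may therefore exchange $\mu$ and $\nu$ in \eqref{eq:D}, and this gives the second expression.
\end{pf}

We recall the standard properties of the Bessel functions (see \cite[Chapters III, VI and VII]{Wat}). For $\alpha\in\mathbb{R}$,
\begin{align}
 \theta\wI_\alpha&=\tfrac{x^2}{2}\wI_{\alpha+1}, & (\theta+2\alpha+2)\wI_{\alpha+1}&=2\wI_\alpha,\label{eq:I}\\
 \theta\wK_\alpha&=-\tfrac{x^2}{2}\wK_{\alpha+1}, & \theta(\theta+2\alpha)\wK_\alpha&=x^2\wK_\alpha.\label{eq:K}
\end{align}
The function $\wK_\alpha$ is positive on $\mathbb{R}_+$ and is $\mathcal{O}(x^{-\alpha-\frac12}e^{-x})$ as $x\to\infty$. As $x\to0$ it is $\mathcal{O}(x^{-2\alpha})$ for $\alpha>0$, $\mathcal{O}(|\log x|)$ for $\alpha=0$, and $\mathcal{O}(1)$ for $\alpha<0$.

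Put
\begin{equation*}
 k:=\wK_{\frac\nu2},\qquad V_j:=\operatorname{span}\{k,\theta k,\ldots,\theta^jk\},\qquad V:=\bigcup_{j\geq0}V_j.
\end{equation*}
Since $\theta(\theta+\nu)k=x^2k$, every $v\in V$ has the form $a(x^2)k+b(x^2)\theta k$ with polynomials $a,b$. Hence $v=\mathcal{O}(e^{-\delta x})$ at infinity for every $\delta<1$, and as $x\to0$
\begin{equation}\label{eq:Bounds}
 \begin{aligned}
  &v=\mathcal{O}(x^{-\nu_+}) &&\text{if }\nu\neq0,\\
  &v=\mathcal{O}(|\log x|),\quad \theta v=\mathcal{O}(1) &&\text{if }\nu=0.
 \end{aligned}
\end{equation}

\begin{lemma}[The space $V$]\label{lem:V}\leavevmode
\begin{enumerate}
 \item[\textup{(1)}] $V$ is stable under $x^2$ and $\B$, and $\B_\mu^*V_j\subseteq V_{j+1}$.
 \item[\textup{(2)}] $V\subseteq L^2_\mu$, and $(\B v|w)_{\mu+2}=(v|\B_\mu^*w)_\mu$ for $v,w\in V$.
 \item[\textup{(3)}] $V$ is dense in $L^2_\mu$.
\end{enumerate}
\end{lemma}

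\begin{pf}
(1) For a polynomial $p$, the equation $\theta(\theta+\nu)k=x^2k$ gives
\begin{align*}
 x^2p(\theta)k&=\theta(\theta+\nu)p(\theta-2)k,\\
 \B p(\theta)k&=\big(p(\theta+2)-p(\theta)\big)k,\\
 \B_\mu^*p(\theta)k&=\big((\theta+\mu+2)(\theta+\mu+\nu+2)p(\theta)-\theta(\theta+\nu)p(\theta-2)\big)k.
\end{align*}
In the last line the terms of degree $\deg p+2$ cancel.

(2) The function $v\overline{w}x^{\mu+\nu+2}$ decays exponentially at infinity, and by \eqref{eq:Bounds} it is $\mathcal{O}(x^{\mu-|\nu|+2}\log^2x)$ at $0$. Thus $V\subseteq L^2_\mu$, and integration by parts gives $(\theta v|w)_\mu=-(v|(\theta+\mu+\nu+2)w)_\mu$ with no boundary terms. Apply this twice to $(\B v|w)_{\mu+2}=((\theta(\theta+\nu)-x^2)v|w)_\mu$.

(3) Let $f\in L^2_\mu$ be orthogonal to $V$, and put $h:=fkx^{\mu+\nu+1}$. Since $e^{x/2}k\in L^2_\mu$, the function $e^{x/2}h$ is integrable. So
\begin{equation*}
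 F(\xi):=\int_0^\infty h(x)\cos(\xi x)\td x
\end{equation*}
is even and holomorphic for $|\operatorname{Im}\xi|<\frac12$. By (1) we have $F^{(2n)}(0)=(-1)^n(f|x^{2n}k)_\mu=0$ for all $n$, so $F=0$. The cosine transform is injective on $L^1(\mathbb{R}_+)$, whence $h=0$. As $k>0$, we obtain $f=0$.
\end{pf}

\section{The generating function $G^{\mu,\nu}(t,x)$}\label{sec:Gen}

We need one identity for the generating function. We state it in a form that can be applied twice. For $0<t<1$ and $x>0$ let
\begin{equation*}
 y:=\frac{tx}{1-t},\qquad z:=\frac{x}{1-t},
\end{equation*}
so that $x=z-y$ and $y=tz$. For $\sigma\in\mathbb{R}$ and $f\in C^\infty(\mathbb{R}_+)$ put
\begin{equation*}
 \Phi_\sigma[f](t,x):=(1-t)^{-\frac{\sigma+\nu+2}{2}}f(y)k(z).
\end{equation*}
A subscript on $\theta$ indicates the variable, and $\B$ always acts in $x$.

\begin{lemma}[Shift identity for the generating function]\label{lem:Gen}
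Suppose that $\theta_yf=\frac{y^2}{2}g$ and $(\theta_y+\sigma+2)g=2f$. Then
\begin{equation*}
 \B\,\Phi_\sigma[f]=t(\theta_t+\sigma+2)\,\Phi_{\sigma+2}[g].
\end{equation*}
\end{lemma}

\begin{pf}
The chain rule gives $\theta_x=\theta_y+\theta_z$ and $(1-t)\theta_t=\theta_y+t\theta_z$. Write $fk$ for $f(y)k(z)$. Using first $\theta_z(\theta_z+\nu)k=z^2k$ and then the hypotheses, we find
\begin{align*}
 x^2\B(fk)&=\big[(\theta_y+2\theta_z+\nu)\theta_y+2yz-y^2\big]fk\\
 &=\tfrac{y^2}{2}(\theta_y+2\theta_z+\nu+2)gk+\big(yz-\tfrac{y^2}{2}\big)(\theta_y+\sigma+2)gk\\
 &=yz\big[\theta_y+t\theta_z+\sigma+2+\tfrac{\nu-\sigma}{2}t\big]gk.
\end{align*}
On the other hand,
\begin{equation*}
 (\theta_t+\sigma+2)\Phi_{\sigma+2}[g]=(1-t)^{-\frac{\sigma+\nu+6}{2}}\big[(1-t)(\theta_t+\sigma+2)+\tfrac{\sigma+\nu+4}{2}t\big]gk.
\end{equation*}
The last two operators in square brackets coincide, and $yz/x^2=t(1-t)^{-2}$.
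\end{pf}

\section{The eigenfunctions $\Lambda_j^{\mu,\nu}(x)$}\label{sec:Eig}

In this section we prove Theorem B. Note that $\Lambda_0^\mu=k/\Gamma(\frac{\mu+2}{2})$, and set $\Lambda_{-1}^\mu:=0$.

\begin{proposition}[Lowering and raising]\label{prop:Shift}
For $j\in\mathbb{N}_0$,
\begin{equation*}
 \B\Lambda_j^\mu=(j+\mu+1)\Lambda_{j-1}^{\mu+2},\qquad \B_\mu^*\Lambda_{j-1}^{\mu+2}=4j\,\Lambda_j^\mu.
\end{equation*}
\end{proposition}

\begin{pf}
By \eqref{eq:I}, the hypotheses of Lemma \ref{lem:Gen} hold for both triples
\begin{equation*}
 (\sigma,f,g)=\big(\mu,\ \wI_{\frac\mu2},\ \wI_{\frac\mu2+1}\big)\quad\text{and}\quad\big(-\mu-2,\ y^{\mu+2}\wI_{\frac\mu2+1},\ 4y^\mu\wI_{\frac\mu2}\big).
\end{equation*}
For the first, $\Phi_\sigma[f]=G^\mu$ and $\Phi_{\sigma+2}[g]=G^{\mu+2}$. For the second, $\Phi_\sigma[f]=(tx)^{\mu+2}G^{\mu+2}$ and $\Phi_{\sigma+2}[g]=4(tx)^\mu G^\mu$. The lemma therefore gives
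\begin{equation*}
 \B G^\mu=t(\theta_t+\mu+2)G^{\mu+2},\qquad t\,\B_\mu^*G^{\mu+2}=4\theta_tG^\mu.
\end{equation*}
All terms are analytic in $(t,x)\in(-1,1)\times\mathbb{R}_+$, and we compare the coefficients of $t^j$.
\end{pf}

Together with Proposition \ref{prop:Fact} this gives

\begin{corollary}[Differential equation]\label{cor:DE}
$\D\Lambda_j^\mu=\lambda_j\Lambda_j^\mu$ for all $j\in\mathbb{N}_0$.
\end{corollary}

\begin{proof}[\sc Proof of Theorem B]
The raising relation and Lemma \ref{lem:V}\,(1) show, by induction on $j$, that $\Lambda_j^\mu\in V_j$ for all $\mu$. For $0\leq i\leq j$ and $j\geq1$, Lemma \ref{lem:V}\,(2) gives
\begin{equation*}
 4j\,(\Lambda_i^\mu|\Lambda_j^\mu)_\mu=(\B\Lambda_i^\mu|\Lambda_{j-1}^{\mu+2})_{\mu+2}=(i+\mu+1)\,(\Lambda_{i-1}^{\mu+2}|\Lambda_{j-1}^{\mu+2})_{\mu+2}.
\end{equation*}
We iterate this. If $i<j$, the first index reaches $-1$, so the inner product vanishes. If $i=j$, we obtain
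\begin{equation}\label{eq:NormRec}
 \|\Lambda_j^\mu\|_\mu^2=\frac{(j+\mu+1)(j+\mu+2)\cdots(2j+\mu)}{4^jj!}\,\|\Lambda_0^{\mu+2j}\|_{\mu+2j}^2>0.
\end{equation}
Hence $\Lambda_0^\mu,\ldots,\Lambda_j^\mu$ is an orthogonal basis of $V_j$, and completeness is Lemma \ref{lem:V}\,(3).

To evaluate the norms we use the classical integral \cite[6.576\,(4)]{GR}
\begin{equation*}
 \int_0^\infty K_\alpha(x)^2x^{s-1}\td x=\frac{2^{s-3}\,\Gamma(\frac s2)^2\,\Gamma(\frac s2+\alpha)\Gamma(\frac s2-\alpha)}{\Gamma(s)},\qquad s>2|\alpha|.
\end{equation*}
With $\alpha=\frac\nu2$ and $s=2j+\mu+2$ it gives
\begin{equation*}
 \|\Lambda_0^{\mu+2j}\|_{\mu+2j}^2=\frac{2^{2j+\mu+\nu-1}\Gamma(j+\frac{\mu+\nu+2}{2})\Gamma(j+\frac{\mu-\nu+2}{2})}{\Gamma(2j+\mu+2)},
\end{equation*}
and \eqref{eq:NormRec} becomes the stated formula.
\end{proof}

\section{The $L^2$-spectrum}\label{sec:Spec}

The integration by parts in Lemma \ref{lem:V}\,(2) is valid for any two smooth functions of which one has compact support. By Proposition \ref{prop:Fact} we therefore have
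\begin{equation}\label{eq:Sym}
 (\D u|\varphi)_\mu=(u|\D\varphi)_\mu\qquad\text{for }u\in C^\infty(\mathbb{R}_+),\ \varphi\in C_c^\infty(\mathbb{R}_+).
\end{equation}

\begin{proof}[\sc Proof of Theorem A\,(1)]
Let $\A$ be the self-adjoint operator on $L^2_\mu$ that is diagonal in the basis of Theorem B, with $\A\Lambda_j^\mu=\lambda_j\Lambda_j^\mu$. Since $\lambda_{j+1}-\lambda_j=4(2j+\mu+2)>0$ and $\lambda_j\to\infty$, its spectrum consists of the simple eigenvalues $\lambda_j$. For $\varphi\in C_c^\infty(\mathbb{R}_+)$, Corollary \ref{cor:DE} and \eqref{eq:Sym} give $(\D\varphi|\Lambda_j^\mu)_\mu=\lambda_j(\varphi|\Lambda_j^\mu)_\mu$ for all $j$. Thus $\varphi$ lies in the domain of $\A$, and $\A\varphi=\D\varphi$.
\end{proof}

An arbitrary $L^2$-solution is not known in advance to lie in the domain of $\A$. We deal with this by a standard logarithmic cut-off.

\begin{lemma}[Cut-off]\label{lem:Cut}
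Let $\mu-|\nu|\geq2$ and $v\in V$. There are $\varphi_n\in C_c^\infty(\mathbb{R}_+)$ with $\varphi_n\to v$ and $\D\varphi_n\to\D v$ in $L^2_\mu$.
\end{lemma}

\begin{pf}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Put $\chi_n(x):=\chi(\frac1n\log x)$, $\varphi_n:=\chi_nv$ and $\ell(x):=1+|\log x|$. Clearly $\varphi_n\to v$ and $\chi_n\D v\to\D v$ in $L^2_\mu$. By Proposition \ref{prop:Fact} and the Leibniz rule,
\begin{equation*}
 \D\varphi_n-\chi_n\D v=\sum_{i=1}^4\frac{\theta^i\chi_n}{i!}\cdot\big(x^{-2}P^{(i)}(\theta)v-R^{(i)}(\theta)v\big).
\end{equation*}
The functions $\theta^i\chi_n=n^{-i}\chi^{(i)}(\frac1n\log x)$ tend to $0$ pointwise. They are bounded by $C\ell^{-i}$ with $C$ independent of $n$, because $\ell\leq2n$ on their support. Also $R^{(i)}(\theta)v\in V\subseteq L^2_\mu$. By dominated convergence it remains to show that $x^{-2}\ell^{-i}P^{(i)}(\theta)v\in L^2_\mu$, and only $x\to0$ matters. There we have
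\begin{equation*}
 \ell^{-i}P^{(i)}(\theta)v=\mathcal{O}(x^{-\nu_+}\ell^{-1}).
\end{equation*}
This is immediate from \eqref{eq:Bounds} unless $\nu=0$ and $i=1$. In that case $P'(0)=0$, so $P'(\theta)v\in\theta V$ is bounded, again by \eqref{eq:Bounds}. Finally,
\begin{equation*}
 \int_0^1\big(x^{-2-\nu_+}\ell^{-1}\big)^2x^{\mu+\nu+1}\td x=\int_0^1x^{\mu-|\nu|-2}\,\frac{\td x}{x\,\ell^2}<\infty.\qedhere
\end{equation*}
\end{pf}

\begin{proof}[\sc Proof of Theorem A\,(2)]
We already know that the $\Lambda_j^\mu$ are non-zero $L^2$-solutions. Conversely, let $u\in L^2_\mu$ be a non-zero solution of $\D u=\lambda u$; it is smooth on $\mathbb{R}_+$. Apply Lemma \ref{lem:Cut} to $v=\Lambda_j^\mu$, insert $\varphi_n$ into \eqref{eq:Sym}, and let $n\to\infty$. This gives
\begin{equation*}
 (\lambda-\lambda_j)\,(u|\Lambda_j^\mu)_\mu=0\qquad\text{for all }j\in\mathbb{N}_0.
\end{equation*}
The $\lambda_j$ are distinct and the $\Lambda_j^\mu$ form an orthogonal basis. Hence $\lambda=\lambda_j$ for some $j$, and $u\in\mathbb{C}\Lambda_j^\mu$.
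\end{proof}

\section{The exceptional parameters}\label{sec:Exc}

In this section we show that the hypothesis of Theorem A\,(2) cannot be weakened. We begin with a pair that satisfies \eqref{IC}.

\begin{example}\label{ex:counter}
We have $\mathcal{D}_{1,-1}=S^2-2$, where $Su:=(xu)''-xu$. Let
\begin{equation*}
 u(x):=\frac1x\int_1^\infty\frac{e^{-x}-e^{-sx}}{s^2-1}\td s.
\end{equation*}
From $1-e^{-r}\leq\sqrt r$ we get $0<u(x)\leq Cx^{-1/2}e^{-x}$, so $u\in L^2(\mathbb{R}_+,x\td x)$. Moreover $Su=-e^{-x}/x$, and hence $S^2u=0$. Thus $u$ is an $L^2$-solution for $\lambda=-2$, whereas $\lambda_j^{1,-1}\geq2$ for all $j\in\mathbb{N}_0$.
\end{example}

\begin{proof}[\sc Proof of Theorem C]
(1) Multiplication by $x^\nu$ maps $L^2_\mu$ unitarily onto $L^2(\mathbb{R}_+,x^{\mu-\nu+1}\td x)$, and it transforms $\B$ and $\B^*_\mu$ into the corresponding operators for $-\nu$. By Proposition \ref{prop:Fact} we may therefore assume $\nu\geq0$. Then $|\mu-\nu|<2$, so \eqref{SI} also holds with $\mu$ and $\nu$ exchanged, and $\wK_{\frac\mu2}\in L^2_\mu$. By \eqref{eq:D} and \eqref{eq:K} we have $\D\wK_{\frac\mu2}=-\lambda_0\wK_{\frac\mu2}$. Consequently
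\begin{equation*}
 w:=\frac{\wK_{\frac\mu2}-\wK_{\frac\nu2}}{\mu-\nu}\in L^2_\mu\qquad\text{satisfies}\qquad(\D-\lambda_0)w=-(\mu+\nu+2)\wK_{\frac\mu2}.
\end{equation*}
For $\mu=\nu$ we take the limit $w=\frac12\partial_\alpha\wK_\alpha|_{\alpha=\frac\nu2}$, which satisfies the same equation. It also lies in $L^2_\mu$, because the formula $\wK_\alpha(x)=\frac12\int_0^\infty e^{-\tau-x^2/(4\tau)}\tau^{-\alpha-1}\td\tau$ (see \cite[6.22\,(15)]{Wat}) gives $|\partial_\alpha\wK_\alpha|\leq4(\wK_{\alpha+\frac14}+\wK_{\alpha-\frac14})$.

The operator $\A$ of Section \ref{sec:Spec} is a self-adjoint extension of $\D|_{C_c^\infty}$, so it acts on its domain as $\D$ in the sense of distributions. The range of $\A-\lambda_0$ is orthogonal to the positive function $k$, while $(\D-\lambda_0)w$ is negative. So $w$ is not in the domain of $\A$. If $\lambda$ differs from all $\lambda_j$, it follows that
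\begin{equation*}
 u:=w-(\A-\lambda)^{-1}(\D-\lambda)w
\end{equation*}
is a non-zero element of $L^2_\mu$. It solves $\D u=\lambda u$ as a distribution, hence classically. For $\lambda=\lambda_j$ take $u=\Lambda_j^\mu$.

(2) The additional condition says that $\B u\in L^2_{\mu+2}$, and the functions $\Lambda_j^\mu$ satisfy it. For the converse we use the identity
\begin{equation*}
 \B\B_\mu^*=\B_{\mu+2}^*\B+4(\mu+2).
\end{equation*}
It holds because, by Proposition \ref{prop:Shift}, these two ordinary differential operators agree on the infinitely many linearly independent analytic functions $\Lambda_j^{\mu+2}$.

Now let $u\in L^2_\mu$ be a solution with $\B u\in L^2_{\mu+2}$. By the identity, $\B u$ solves an eigenvalue equation for $\mathcal{D}_{\mu+2,\nu}$. As $\mu+2-|\nu|\geq2$, Theorem A\,(2) shows that $\B u\in\mathbb{C}\Lambda_{j-1}^{\mu+2}$ for some $j\geq1$. Hence $\B(u-c\Lambda_j^\mu)=0$ for some constant $c$. The solutions of Bessel's equation $\B f=0$ that are not multiples of $k$ grow exponentially, so $u-c\Lambda_j^\mu\in\mathbb{C}k$. Thus $u$ lies in the domain of $\A$, and Theorem A\,(1) applies.
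\end{proof}

\end{document}
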